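\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\ebar}{\bar{e}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vphi}{\varphi}
\newcommand{\SOP}{\operatorname{SOP}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\begin{document}

\title[Strong order and forking in the Urysohn sphere]{Short proofs for strong order and forking in the Urysohn sphere}
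\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Conant and Terry proved that the continuous theory of the Urysohn sphere has $\SOP_n$ for every $n\geq 3$ but lacks the fully finite strong order property. They also proved that forking and dividing agree for complete types in this theory, and described both by distance inequalities. We give short, self-contained proofs of these two theorems, including the sharp bound on lengths of cycles. The required examples are path metrics on graphs, cycles are obtained by winding an indiscernible sequence around a circle, and nonforking is proved directly from a single Lipschitz extension.
\end{abstract}

\maketitle

\section{Introduction}

The Urysohn sphere $\cU$ is the analog, in diameter $1$, of Urysohn's universal homogeneous metric space. Its theory in continuous logic eliminates quantifiers, so questions about types become questions about completing a list of prescribed distances to a metric. Ealy and Goldbring \cite{EaGo} showed that $\Th(\cU)$ is rosy with respect to finitary imaginaries, and recorded Pillay's proof that it is not simple. Conant and Terry \cite{CoTe} then obtained the following two results.
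\begin{enumerate}
\item $\Th(\cU)$ has $\SOP_n$ for all $n\geq 3$, and does not have $\SOP_\infty$. More precisely, indiscernible sequences of $n$-tuples are always $(n+1)$-cyclic, but need not be $n$-cyclic.
\item The type $\tp(A/BC)$ does not fork over $C$ if and only if it does not divide over $C$, if and only if adding $A$ to $C$ changes neither $d_{\max}(b,b'/C)$ nor $d_{\min}(b,b'/C)$ for any $b,b'\in B$ (see Definition \ref{def:d}).
\end{enumerate}
Conant \cite{Co} later treated Urysohn spaces over more general distance monoids, where he proves the analog of (2) by translating the argument of \cite{CoTe}. We know of no other proof of (2). The purpose of this paper is to give simpler proofs of both results.

For (1), the original proof of cyclicity is an induction on paths, with a case analysis of their subpaths \cite[Lemma 3.7]{CoTe}. We instead lift a path from the cycle to the indiscernible sequence and shift its tail. No induction is needed. The original example for $\SOP_n$ is a table of distances, whose triangle inequalities are left to the reader. Our example is the path metric of a graph, so these inequalities hold automatically.

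For (2), the original proof first characterizes dividing, which involves checking the triangles of another table of distances \cite[Lemma 3.17]{CoTe}. It then proves extension for nondividing one point at a time, by comparing upper and lower bounds for the new distances \cite[Section 3.3]{CoTe}. A general criterion \cite[Theorem 2.10]{CoTe} passes from there to forking. We replace the table by a bipartite graph, where the essential point is that a detour around an edge has at least three edges. We then go directly from the distance condition to nonforking. One Lipschitz extension, defined on the whole monster model, both extends the type and shows that the extension contains no dividing formula. Thus we need neither the lower bounds, nor the reduction to one new point, nor the general theory of the extension axiom.

Several ingredients are due to Conant and Terry: cyclic sequences, the use of a repeated coordinate, the functions $d_{\max}$ and $d_{\min}$, and the estimate in Lemma \ref{lem:bounds}. Our extension is given by McShane's formula \cite{McS} for the metric $d_{\min}$, and its value at one point is their upper bound $U(a)$. Shortest path completion is standard, and unwinding cycles is a familiar device in extending partial isometries (see \cite{HKN} for both). The graph in Lemma \ref{lem:example} follows the usual pattern for witnessing $\SOP_n$ (compare \cite[Claim 2.8]{Sh}). Bipartite graphs have also served to witness inconsistency in the rational Urysohn sphere and related structures, for example in \cite{Ba}. We assume no lemma from \cite{CoTe}. Beyond the basics of continuous logic, we use only Ramsey's Theorem and quantifier elimination for $\Th(\cU)$.

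Section \ref{sec:MT} fixes the definitions. We prove (1) in Section \ref{sec:SOP}, and (2) in Sections \ref{sec:div} and \ref{sec:fork}. Section \ref{sec:rem} collects a few remarks.

\section{Continuous Model Theory}\label{sec:MT}

Our reference for continuous logic is \cite{BBHU}. We work in a monster model of a complete theory $T$. Formulas take values in $[0,1]$, and parameter sets and index sets are small. Addition is the usual addition of real numbers, and truncation at $1$ is always written out. We set $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

We will use the standard method of producing indiscernibles (compare \cite[Lemma 5.1.3]{TeZi}).

\begin{fact}\label{fact:EM}
For any set $C$ and any sequence $(\abar^l)_{l<\omega}$, there is a $C$-indiscernible sequence $(\bbar^l)_{l\in\Z}$ whose increasing tuples satisfy every condition over $C$ that holds of all increasing tuples from $(\abar^l)_{l<\omega}$.
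\end{fact}

Indeed, given $N\geq 1$ and finitely many formulas, color each increasing tuple by the integer parts of $N$ times the values of these formulas. Ramsey's Theorem gives an infinite subsequence on which each formula varies by at most $1/N$, and compactness does the rest. In particular, an indiscernible sequence can be reindexed by $\Z$.

\subsection{Classification Theory}

The following are the continuous versions, from \cite{CoTe}, of properties introduced by Shelah \cite{Sh}.

\begin{definition}
Given a formula $\vphi(\xbar,\ybar)$, with $\xbar$ and $\ybar$ of the same finite length, put
$$
\operatorname{cyc}_n(\vphi)=\inf_{\xbar^1,\ldots,\xbar^n}\max\{\vphi(\xbar^1,\xbar^2),\ldots,\vphi(\xbar^{n-1},\xbar^n),\vphi(\xbar^n,\xbar^1)\}.
$$
A \textbf{$\vphi$-chain} is an infinite sequence $(\abar^l)$ with $\vphi(\abar^l,\abar^m)=0$ whenever $l<m$.
\begin{enumerate}
\item For $n\geq3$, $T$ has $\SOP_n$ if some $\vphi$ has a chain and $\operatorname{cyc}_n(\vphi)>0$.
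\item $T$ has $\SOP_\infty$, the \textbf{fully finite strong order property}, if some $\vphi$ has a chain and $\inf_n\operatorname{cyc}_n(\vphi)>0$.
\item An indiscernible sequence $(\abar^l)$ is \textbf{$n$-cyclic} if there are tuples $\cbar^t$, for $t\in\Z/n\Z$, with $\cbar^t\cbar^{t+1}\equiv\abar^0\abar^1$ for all $t$.
\end{enumerate}
\end{definition}

\subsection{Forking and Dividing}

We use the syntactic definitions of \cite{CoTe}.

\begin{definition}
A formula $\psi(\xbar,\ebar)$ \textbf{divides over $C$} if, for some $\epsilon>0$, some $k\geq1$, and some tuples $\ebar^l\equiv_C\ebar$ ($l<\omega$), no $k$ of the conditions $\psi(\xbar,\ebar^l)\leq\epsilon$ can hold together. A type \textbf{divides over $C$} if it implies $\psi(\xbar,\ebar)=0$ for such a formula. It \textbf{forks over $C$} if it implies $\min_i\psi_i(\xbar,\ebar_i)=0$ for finitely many such formulas. We write $A\ind^d_C B$ when $\tp(A/BC)$ does not divide over $C$, and $A\ind^f_C B$ when it does not fork over $C$.
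\end{definition}

\begin{lemma}\label{lem:divind}
If $\psi(\xbar,\ebar)$ divides over $C$, then there is a $C$-indiscernible sequence $(\ebar^l)_{l\in\Z}$ of realizations of $\tp(\ebar/C)$ such that $\{\psi(\xbar,\ebar^l)=0:l\in\Z\}$ is unsatisfiable.
\end{lemma}
\begin{proof}
Apply Fact \ref{fact:EM} to a sequence witnessing dividing. This preserves the type of each term over $C$, as well as the condition $\inf_{\xbar}\max_{j\leq k}\psi(\xbar,\ybar^j)\geq\epsilon$.
\end{proof}

\section{The Urysohn sphere}

Let $\U$ be a monster model of $\Th(\cU)$, in the language whose only symbol is the metric. This theory has quantifier elimination, by a result of Henson (see \cite{Us}). Since $\cU$ contains every finite metric space of diameter at most $1$, saturation and homogeneity give the following.

\begin{fact}\label{fact:QE}$~$
\begin{enumerate}[$(a)$]
\item $\abar\equiv_C\bbar$ if and only if the map that fixes $C$ and sends $\abar$ to $\bbar$ is an isometry.
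\item If $X$ is a small pseudometric space of diameter at most $1$, then any distance-preserving map from a (possibly empty) subspace of $X$ to $\U$ extends to a distance-preserving map on $X$.
\end{enumerate}
\end{fact}

A \textbf{weighted graph} is a graph $G$ whose edges have weights in $[0,1]$. Paths do not repeat vertices, and the \textbf{length} of a path is the sum of its weights. Let $d_G(x,y)$ be the infimum of the lengths of paths from $x$ to $y$, truncated at $1$. This is always a pseudometric, since the concatenation of two paths contains a path with the same ends. Call $G$ \textbf{metric} if no path is shorter than an edge with the same ends. In this case $d_G$ agrees with the weights on the edges. By \textbf{realizing} $G$ we mean mapping $(G,d_G)$ into $\U$ as in Fact \ref{fact:QE}$(b)$.

\subsection{Classification of $\Th(\cU)$}\label{sec:SOP}

The first lemma says that a walk through many terms of an indiscernible sequence can be redirected to end in any term we like.

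\begin{lemma}\label{lem:shift}
Let $(\abar^l)_{l\in\Z}$ be an indiscernible sequence of $k$-tuples in $\U$. Consider a finite list of its points, from $a^l_i$ to $a^{m'}_j$, in which more than $k$ different superscripts occur. Then the sum $L$ of the distances between consecutive points is at least $d(a^l_i,a^m_j)$, for every $m\in\Z$.
\end{lemma}
\begin{proof}
There are only $k$ subscripts, so the list contains some $a^p_s$ and later some $a^q_s$, with $p\neq q$. Put $h=m-m'$. Then
\begin{align*}
L&\geq d(a^l_i,a^p_s)+d(a^p_s,a^q_s)+d(a^q_s,a^{m'}_j)\\
&\geq d(a^l_i,a^p_s)+d(a^p_s,a^{q+h}_s)+d(a^{q+h}_s,a^m_j)\geq d(a^l_i,a^m_j).
\end{align*}
In the second step, indiscernibility shows that the last term is unchanged, and that the middle term is unchanged unless $q+h=p$, when it becomes $0$.
\end{proof}

For $n\geq1$, define
$$
\vphi_n(\xbar,\ybar)=\max\bigl(\{1-d(x_n,y_1)\}\cup\{d(x_i,y_{i+1})-\tfrac1n:1\leq i<n\}\bigr).
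$$

\begin{lemma}\label{lem:example}
There is an indiscernible $\vphi_n$-chain in $\U$, and $\operatorname{cyc}_n(\vphi_n)\geq 1/n^2$.
\end{lemma}
\begin{proof}
On $\Q\times\{1,\ldots,n\}$, join $(l,i)$ to $(m,i+1)$ by an edge of weight $\frac1n$ whenever $l<m$ and $i<n$. Realize this graph, and let $a^l_i$ be the image of $(l,i)$. Order automorphisms of $\Q$ induce automorphisms of the graph, so $(\abar^l)_{l\in\Q}$ is indiscernible by Fact \ref{fact:QE}$(a)$.

Let $l<m$. Clearly $d(a^l_i,a^m_{i+1})\leq\frac1n$ for $i<n$. A path from $(m,1)$ to $(l,n)$ with fewer than $n$ edges would raise the second coordinate at every step, and hence also the first. This is impossible, so $d(a^l_n,a^m_1)=1$. Thus $\vphi_n(\abar^l,\abar^m)=0$.

Finally, if $\vphi_n$ is at most $\eta$ on each of $(\cbar^1,\cbar^2),\ldots,(\cbar^{n-1},\cbar^n),(\cbar^n,\cbar^1)$, then
$$
1-\eta\leq d(c^n_n,c^1_1)\leq\sum_{1\leq i<n}d(c^i_i,c^{i+1}_{i+1})\leq(n-1)(\tfrac1n+\eta),
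$$
and so $\eta\geq1/n^2$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{CoTe}}]\label{thm:cyclic}$~$
\begin{enumerate}[$(a)$]
\item If $n>k\geq1$, then every indiscernible sequence of $k$-tuples in $\U$ is $n$-cyclic.
\item For each $n\geq 1$, some indiscernible sequence of $n$-tuples in $\U$ is not $n$-cyclic.
\end{enumerate}
\end{theorem}
\begin{proof}
Part $(b)$ is immediate from Lemma \ref{lem:example}. In part $(a)$, the case $n=2$ is the symmetry of $d$. So assume $n\geq3$, and write the sequence as $(\abar^l)_{l\in\Z}$. Define a graph $G$ on $(\Z/n\Z)\times\{1,\ldots,k\}$ by joining distinct vertices $([l],i)$ and $([m],j)$, for $|l-m|\leq1$, with weight $d(a^l_i,a^m_j)$. The weights are well defined by indiscernibility, since $n\geq 3$. A realization of $G$ is the desired cycle as long as $G$ is metric.

Fix an edge as above, and a path from $([l],i)$ to $([m],j)$. The path lifts to a list of points of the sequence, starting at $a^l_i$, whose superscripts change by at most $1$ at each step, and whose consecutive distances are the weights along the path. The list ends at some $a^{m'}_j$ with $m'\equiv m\pmod n$. If $m'=m$, then the path has length at least $d(a^l_i,a^m_j)$ by the triangle inequality. Otherwise $|m'-l|\geq n-1$, so at least $n>k$ superscripts occur, and Lemma \ref{lem:shift} gives the same bound.
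\end{proof}

\begin{corollary}[{\cite[Corollary 3.9]{CoTe}}]
$\Th(\cU)$ has $\SOP_n$ for all $n\geq3$, and does not have $\SOP_\infty$.
\end{corollary}
\begin{proof}
The formula $\vphi_n$ witnesses $\SOP_n$. If a formula $\vphi$ has a chain of $k$-tuples, then it has an indiscernible one by Fact \ref{fact:EM}. So $\operatorname{cyc}_n(\vphi)=0$ for all $n>k$, by Theorem \ref{thm:cyclic}$(a)$.
\end{proof}

\subsection{Dividing in $\Th(\cU)$}\label{sec:div}

\begin{definition}[\cite{CoTe}]\label{def:d}
For $u,v\in\U$ and $C\subset\U$, put
\begin{align*}
d_{\max}(u,v/C)&=\min\Bigl\{1,\ \inf_{c\in C}\bigl(d(u,c)+d(c,v)\bigr)\Bigr\},\\
d_{\min}(u,v/C)&=\max\Bigl\{\tfrac13d(u,v),\ \sup_{c\in C}|d(u,c)-d(v,c)|\Bigr\}.
\end{align*}
\end{definition}

From now on we fix $C$, and write $\Delta(u,v)=d_{\max}(u,v/C)$ and $\delta(u,v)=d_{\min}(u,v/C)$. Then $\delta\leq d\leq\Delta$, and $\delta$ is a pseudometric because it is a supremum of pseudometrics. Each function $d(\,\cdot\,,c)$, for $c\in C$, is $1$-Lipschitz with respect to $\delta$. Hence so is $\Delta$ in each variable:
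\begin{equation}\label{eq:lip}
\Delta(u,v)\leq\delta(u,u')+\Delta(u',v')+\delta(v',v).
\end{equation}
By definition, adding $A$ to $C$ changes neither $d_{\min}$ nor $d_{\max}$ on $B$ if and only if, for all $a\in A$ and $b,b'\in B$,
\begin{equation}\label{eq:star}
|d(a,b)-d(a,b')|\leq\delta(b,b')\quad\text{and}\quad\Delta(b,b')\leq d(a,b)+d(a,b').\tag{$*$}
\end{equation}

One graph witnesses all failures of this condition.

\begin{lemma}\label{lem:graph}
If $\delta(b_1,b_2)\leq\gamma\leq\Delta(b_1,b_2)$, then there are pairs $b^l_1b^l_2\equiv_C b_1b_2$, for $l<\omega$, such that $d(b^l_1,b^m_2)=\gamma$ whenever $l\neq m$.
\end{lemma}
\begin{proof}
Let $r=d(b_1,b_2)$. Take the complete bipartite graph on new vertices $u_l,v_m$ ($l,m<\omega$). Give weight $r$ to the \emph{matching edges} $u_lv_l$, and weight $\gamma$ to the others. Now add $C$ to the vertex set, and let $\pi$ be the map that fixes $C$ and sends each $u_l$ to $b_1$ and each $v_l$ to $b_2$. Join each $c\in C$ to every other vertex $w$, with weight $d(c,\pi(w))$. It suffices to show that this graph is metric, for then we can realize it over $C$ and take $b^l_1,b^l_2$ to be the images of $u_l,v_l$.

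Fix $c\in C$. Since $\gamma\geq\delta(b_1,b_2)$, the function $w\mapsto d(c,\pi(w))$ changes along each edge by at most the weight of that edge. So any path from $c$ to $w$ has length at least $d(c,\pi(w))$. This settles the edges that meet $C$.

Now consider a path from $u_l$ to $v_m$, other than the edge itself. We show that its length is at least $\max\{r,\gamma\}$. If it visits some $c\in C$, then its length is at least $d(b_1,c)+d(c,b_2)\geq\Delta(b_1,b_2)\geq\max\{r,\gamma\}$. Otherwise it lies in the bipartite graph, so it has at least three edges. Two consecutive edges cannot both be matching edges, so its length is at least $\gamma$. It either uses a matching edge or has length at least $3\gamma\geq r$, so its length is also at least $r$.
\end{proof}

\begin{proposition}\label{prop:div}
If $A\ind^d_C B$, then \eqref{eq:star} holds for all $a\in A$ and $b,b'\in B$.
\end{proposition}
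\begin{proof}
Suppose \eqref{eq:star} fails for $a\in A$ and $b_1,b_2\in B$, and let $r_i=d(a,b_i)$. Then one of $\delta(b_1,b_2)$ and $\Delta(b_1,b_2)$, call it $\gamma$, lies outside the interval $[\,|r_1-r_2|,\,r_1+r_2\,]$. Choose $\epsilon>0$ so that its distance from this interval exceeds $2\epsilon$. Take pairs as in Lemma \ref{lem:graph}, and let
$$
\psi(x,y_1,y_2)=\max\{|d(x,y_1)-r_1|,\ |d(x,y_2)-r_2|\}.
$$
For $l\neq m$, no $x$ satisfies both $\psi(x,b^l_1,b^l_2)\leq\epsilon$ and $\psi(x,b^m_1,b^m_2)\leq\epsilon$, since the points $x,b^l_1,b^m_2$ would violate the triangle inequality. So $\psi(x,b_1,b_2)$ divides over $C$, and it vanishes at $a$.
\end{proof}

\subsection{Forking in $\Th(\cU)$}\label{sec:fork}

Passing to an indiscernible sequence can change distances only within the range given by $\delta$ and $\Delta$.

\begin{lemma}\label{lem:bounds}
If $(\ebar^l)_{l\in\Z}$ is a $C$-indiscernible sequence of realizations of $\tp(\ebar/C)$, then $\delta(e_i,e_j)\leq d(e^l_i,e^m_j)\leq\Delta(e_i,e_j)$ for all $i,j,l,m$.
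\end{lemma}
\begin{proof}
This is clear if $l=m$, so by symmetry assume $l<m$. Let $\gamma=d(e^l_i,e^m_j)$. For $c\in C$, the triangle $e^l_i,e^m_j,c$ gives $|d(e_i,c)-d(e_j,c)|\leq\gamma\leq d(e_i,c)+d(c,e_j)$. Moreover $d(e_i,e_j)\leq3\gamma$, since each step of the walk $e^1_i,e^2_j,e^0_i,e^1_j$ has length $\gamma$.
\end{proof}

The next lemma extends the distances from $A$ to all of $\U$, in a way that tolerates any change within this range.

\begin{lemma}\label{lem:ext}
Suppose \eqref{eq:star} holds for all $a\in A$ and $b,b'\in B$. Define $f\colon A\times\U\to[0,1]$ by
$$
f(a,u)=\min\Bigl\{1,\ \inf_{b\in BC}\bigl(d(a,b)+\delta(b,u)\bigr)\Bigr\}.
$$
\begin{enumerate}[$(a)$]
\item $f(a,b)=d(a,b)$ for all $a\in A$ and $b\in BC$.
\item Let $(u_t)_{t\in I}$ and $(v_t)_{t\in I}$ be families in $\U$ with $\delta(u_s,u_t)\leq d(v_s,v_t)\leq\Delta(u_s,u_t)$ for all $s,t\in I$. Then there is an isometric embedding $a\mapsto a'$ of $A$ into $\U$ such that $d(a',v_t)=f(a,u_t)$ for all $a\in A$ and $t\in I$.
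\end{enumerate}
\end{lemma}
\begin{proof}
If $b$ or $b'$ lies in $C$, then $\delta(b,b')=d(b,b')=\Delta(b,b')$, and \eqref{eq:star} is the triangle inequality. So \eqref{eq:star} holds for all $b,b'\in BC$. Its first inequality gives $(a)$.

For $(b)$, let $a,a_1,a_2\in A$, $u,v\in\U$, and $b,b'\in BC$. By \eqref{eq:lip} and \eqref{eq:star},
\begin{align*}
\Delta(u,v)&\leq\delta(u,b)+\Delta(b,b')+\delta(b',v)\\
&\leq\bigl(d(a,b)+\delta(b,u)\bigr)+\bigl(d(a,b')+\delta(b',v)\bigr),\\
d(a_1,a_2)&\leq d(a_1,b')+d(a_2,b')\leq d(a_1,b)+\delta(b,b')+d(a_2,b')\\
&\leq\bigl(d(a_1,b)+\delta(b,u)\bigr)+\bigl(d(a_2,b')+\delta(b',u)\bigr).
\end{align*}
Take infima over $b$ and $b'$. Truncation does no harm, as the left sides are at most $1$. Also, $f$ is an infimum of functions that are $1$-Lipschitz in $a$ for $d$, and in $u$ for $\delta$, so it has these properties too. Therefore, for $s,t\in I$,
\begin{gather*}
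|f(a,u_s)-f(a,u_t)|\leq\delta(u_s,u_t)\leq d(v_s,v_t)\leq\Delta(u_s,u_t)\leq f(a,u_s)+f(a,u_t),\\
|f(a_1,u_t)-f(a_2,u_t)|\leq d(a_1,a_2)\leq f(a_1,u_t)+f(a_2,u_t).
\end{gather*}
These are the triangle inequalities needed to make $A\sqcup I$ a pseudometric space, with the given distances on $A$, distance $d(v_s,v_t)$ between $s$ and $t$, and distance $f(a,u_t)$ between $a$ and $t$. Extend the map $t\mapsto v_t$ to this space by Fact \ref{fact:QE}$(b)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.24]{CoTe}}]\label{thm:fork}
For any $A,B,C\subset\U$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $A\ind^f_C B$;
\item $A\ind^d_C B$;
\item $d_{\max}(b,b'/AC)=d_{\max}(b,b'/C)$ and $d_{\min}(b,b'/AC)=d_{\min}(b,b'/C)$ for all $b,b'\in B$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$ is trivial, and $(ii)\Rightarrow(iii)$ is Proposition \ref{prop:div}.

$(iii)\Rightarrow(i)$: Let $f$ be as in Lemma \ref{lem:ext}. Suppose $\tp(A/BC)$ implies a condition $\min_i\psi_i(\xbar,\ebar_i)=0$, where each of the finitely many formulas $\psi_i(\xbar,\ebar_i)$ divides over $C$. Apply Lemma \ref{lem:ext}$(b)$ with $u_t=v_t$ enumerating $BC$ together with all the $\ebar_i$. We obtain a copy $A'$ of $A$ with $d(a',u)=f(a,u)$ for each of these points $u$. By Lemma \ref{lem:ext}$(a)$, $A'\equiv_{BC}A$. So one of the formulas, say $\psi(\xbar,\ebar)$, vanishes at $A'$.

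Choose $(\ebar^l)_{l\in\Z}$ for $\psi(\xbar,\ebar)$ as in Lemma \ref{lem:divind}. By Lemma \ref{lem:bounds}, we may apply Lemma \ref{lem:ext}$(b)$ again, now with $u_{(l,j)}=e_j$ and $v_{(l,j)}=e^l_j$. We obtain a copy $A''$ of $A$ with
$$
d(a'',e^l_j)=f(a,e_j)=d(a',e_j)\quad\text{for all $a$, $l$, and $j$.}
$$
Then $A''\ebar^l\equiv A'\ebar$ by Fact \ref{fact:QE}$(a)$, and so $\psi(A'',\ebar^l)=0$ for every $l$. This contradicts the choice of the sequence.
\end{proof}

\section{Final Remarks}\label{sec:rem}

Every permutation of $\omega$ induces an automorphism of the graph in Lemma \ref{lem:graph} that fixes $C$, so the pairs constructed there form a $C$-indiscernible sequence. Together with Lemma \ref{lem:bounds}, this recovers \cite[Lemma 3.17]{CoTe}: as $(b^l_1b^l_2)$ ranges over $C$-indiscernible sequences in $\tp(b_1b_2/C)$, the distance $d(b^0_1,b^1_2)$ takes exactly the values in $[\delta(b_1,b_2),\Delta(b_1,b_2)]$.

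The failure of $\SOP_\infty$ can also be deduced from Solecki's theorem \cite{So} that every finite metric space lies in a finite metric space to which all of its partial isometries extend as isometries. One extends the map $\abar^0\mapsto\abar^1$ and takes the orbit of $\abar^0$. That route rests on a considerably harder result, and does not give the sharp bound in Theorem \ref{thm:cyclic}.

Finally, Theorem \ref{thm:fork} concerns complete types. Conant and Terry also ask whether forking and dividing agree for formulas in $\Th(\cU)$, and we do not address that question here.

\end{document}
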